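# A short proof of the Henkin–Santacesaria reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkin and Santacesaria showed how to recover a $C^3$ anisotropic conductivity on a bordered surface of known genus, up to diffeomorphism, from its Dirichlet-to-Neumann operator $\Lambda$. We give a short proof that quotes no result on inverse problems and does not need the genus. The new ingredient is the boundary 1-form $df+i\Lambda f$. Its least winding number is the Euler characteristic, and its logarithms give the boundary values of the holomorphic functions up to a uniformly bounded error.

## 1. Introduction

Let $X$ be a compact connected oriented surface with boundary $\Gamma\neq\emptyset$. A *conductivity* is a bundle map $\hat\sigma$ from 1-forms to 1-forms such that $\alpha\wedge\hat\sigma\beta$ is symmetric and positive definite. Its push-forward by a diffeomorphism is $F_*\hat\sigma=(F^{-1})^*\hat\sigma F^*$. On a Riemann surface, a conductivity is *isotropic* if it is a positive function $\sigma$ times the Hodge star, and we then denote it by $\sigma$.

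We assume that $X$, $\Gamma$ and $\hat\sigma$ are of class $C^3$. As usual, regularity up to the boundary means extendability: $X$ is a domain with $C^3$ boundary in a slightly larger $C^3$ surface $R$, and $\hat\sigma$ has $C^3$ coefficients in an atlas of $R$. The data are the oriented curve $\Gamma$ and the operator
$$\Lambda f=\hat\sigma\,du_f|_\Gamma,\qquad\text{where}\quad d\hat\sigma\,du_f=0,\quad u_f|_\Gamma=f .$$

**Theorem 1.** *From $(\Gamma,\Lambda)$ an explicit procedure finds*

1. *a bordered Riemann surface $Y$,*
2. *an isotropic conductivity $\sigma$ on $Y$,*
3. *a $C^3$ diffeomorphism $F:X\to Y$ with $F_*\hat\sigma=\sigma$, specified by its boundary values.*

*If $\tilde F:X\to\tilde Y$ is another $C^3$ diffeomorphism onto a Riemann surface and $\tilde\sigma=\tilde F_*\hat\sigma$ is isotropic, then $\Psi=\tilde F\circ F^{-1}$ is a biholomorphism and $\Psi_*\sigma=\tilde\sigma$.*

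This is [HS, Theorem 1.1] with the genus removed from the data. As in [HS], the procedure computes $F|_\Gamma$, and $F$ is the only diffeomorphism with these boundary values that takes $\hat\sigma$ to $\sigma$. No procedure can compute more: a diffeomorphism $\Theta$ of $X$ fixing $\Gamma$ pointwise leaves $\Lambda$ unchanged and replaces $F$ by $F\circ\Theta^{-1}$.

### Previous results

The case $\det\hat\sigma=1$ is due to Lassas–Uhlmann [LU], Belishev [Be] and Henkin–Michel [HM]. On a known Riemann surface, Henkin–Novikov [HN] reconstruct $\sigma$, and Guillarmou–Tzou [GT1, GT2] determine general potentials by extending Bukhgeim's method [Bu]. When both the surface and the coefficient are unknown, I know of two approaches.

* Henkin–Santacesaria [HS] embed $X$ in an algebraic curve and solve a global Beltrami equation on it. They then use the theory of [HN], with its Faddeev functions, auxiliary poles and exceptional frequencies, on a possibly nodal curve. Michel [Mi] builds on their theorem to reconstruct the abstract surface.
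* Cârstea–Liimatainen–Tzou [CLT] prove uniqueness for smooth Schrödinger operators on surfaces of unknown topology. They determine the traces of holomorphic functions using a new Carleman estimate with boundary terms, and then invoke the main theorem of [GT1].

### What is new

Like [Be] and [CLT], we first find the algebra $A$ of functions that are continuous on $X$ and holomorphic inside, for the complex structure defined by $\hat\sigma$. By the maximum principle, $A$ is a closed subalgebra of $C(\Gamma)$. We obtain it from a formula.

Let $\mathcal D=W^{7/4,4}(\Gamma)$ be the space of traces of $W^{2,4}(X)$. It depends only on $\Gamma$, and $C^2(\Gamma)\subset\mathcal D\subset C^1(\Gamma)$. For real $f\in\mathcal D$ put
$$\kappa f=df+i\Lambda f .$$
A nowhere vanishing complex 1-form on $\Gamma$ has a winding number: divide it by any positive 1-form, and add the winding numbers of the quotient over the components of $\Gamma$.

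Let $\mathcal U$ be the set of real $f\in\mathcal D$ for which $\kappa f$ vanishes nowhere and has the least possible winding number. Let $\mathcal L\subset C(\Gamma)$ be the set of increments of $\log\kappa f$,
$$\ell=\int_0^1\frac{\kappa\dot f_t}{\kappa f_t}\,dt ,$$
along piecewise $C^1$ paths $(f_t)$ in $\mathcal U$.

**Theorem 2.**

*(a) The least winding number is the Euler characteristic $\chi(X)$.*

*(b) The sets $\mathcal L$ and $A$ are at finite Hausdorff distance in $C(\Gamma)$. Consequently*
$$A=\Big\{\text{uniform limits }\lim_{n\to\infty}\ell_n/n\ :\ \ell_n\in\mathcal L\Big\}.\tag{1}$$

To my knowledge both parts are new. Part (a) gives a formula for the genus. Its determination was left open in [HS], and its uniqueness in the smooth Schrödinger setting is contained in [CLT].

Theorem 2 replaces the algebraic geometry of [HS] and the Carleman estimate of [CLT]. The remaining steps follow known ideas, credited where they occur, and are proved in full. They are short because we work in one global coordinate. One family of exponential solutions, controlled by one integration by parts, then recovers both the surface and the conductivity.

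## 2. Preliminaries

Take $R$ to be $X$ with an open collar attached, and put $\sigma=\sqrt{\det\hat\sigma}$. Then $\hat\sigma/\sigma$ is the Hodge star of a conformal structure. Its isothermal coordinates are of class $C^{3,\alpha}$, by the Korn–Lichtenstein theorem and Schauder regularity. So $R$ is an open Riemann surface, $\Gamma$ and $\sigma$ are $C^3$, and $\hat\sigma$ is the isotropic conductivity $\sigma$.

We use two classical theorems about the algebra $\mathcal O(R)$ of holomorphic functions on an open Riemann surface.

* **Gunning–Narasimhan** [GN]. Some $z\in\mathcal O(R)$ has no critical points.
* **Mergelyan–Bishop** [Bi]. If $K$ is compact and $R\setminus K$ has no relatively compact component, then every function continuous on $K$ and holomorphic in its interior is a uniform limit of elements of $\mathcal O(R)$.

In particular, $\mathcal O(R)$ is dense in $A$, and its elements take arbitrary values on finite sets.

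Use $z$ as a local coordinate everywhere, and write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. Area, arc length $s$, the outer normal $\nu$ and $\Delta=4\partial\bar\partial$ refer to the flat metric $|dz|^2$. By compactness, the fibres of $z|_X$ have bounded cardinality. We write $\|\cdot\|_{k,p}$ for the norm of $W^{k,p}(X)$, $\|\cdot\|_p$ for the $L^p$ norm, and $\langle f,g\rangle=\int_Xfg$. Recall that $W^{1,4}\subset C(X)$ is an algebra and that $W^{1,4/3}\subset L^4$.

The conductivity equation now reads $\operatorname{div}(\sigma\nabla u)=0$, and $\Lambda f=\sigma\,\partial_\nu u_f\,ds$. With $\gamma=\sqrt\sigma$ and $v=\gamma u$, it is equivalent to
$$\partial\bar\partial v=qv,\qquad q=\partial\bar\partial\gamma/\gamma\in C^1(X).\tag{2}$$

We also use the standard $L^p$ theory of the Dirichlet problem [GiT, Si]. The operator $\operatorname{div}\sigma\nabla$, and hence $\partial\bar\partial-q$, is an isomorphism $W^{2,4}\cap W_0^{1,4}\to L^4$. The Dirichlet inverse $G$ of $\partial\bar\partial$ is symmetric, and is bounded $W^{k,p}\to W^{k+2,p}\cap W_0^{1,p}$ for $k=-1,0,1$ and $1<p<\infty$.

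The following operator is our substitute for the Cauchy transform.

**Lemma 3.** *The operator $T=\partial G+G\partial-\partial G\bar\partial G\partial$ is bounded $W^{k,p}\to W^{k+1,p}$ for $k=0,1$, and*
$$\bar\partial Tf=f,\qquad T\bar\partial\phi=\phi\quad(\phi\in W^{1,p}_0),\qquad\langle Tf,g\rangle=-\langle f,Tg\rangle .$$

*Proof.* The bounds follow from those for $G$. Since $\partial\bar\partial G=I$, we have $\bar\partial T=I+\bar\partial G\partial-\bar\partial G\partial$. Since $G\partial\bar\partial\phi=\phi$, we have $T\bar\partial\phi=\partial G\bar\partial\phi+\phi-\partial G\bar\partial\phi$. Finally, the transposes of the three terms of $T$ are $-G\partial$, $-\partial G$ and $+\partial G\bar\partial G\partial$. No boundary terms occur, because functions in the range of $G$ vanish on $\Gamma$. ∎

The conjugate operator $T'f=\overline{T\bar f}$ has the same properties with $\partial$ in place of $\bar\partial$.

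## 3. Exponential solutions

We use Bukhgeim's quadratic phases [Bu]; compare [GT2]. Fix $\zeta\in\mathbb C\setminus z(\Gamma)$. For $\tau\ge1$ put
$$w=z-\zeta,\qquad\Phi=w^2/2,\qquad E=e^{\tau(\Phi-\bar\Phi)}=e^{i\tau\operatorname{Im}w^2}.$$
Constants in this section may depend on $\zeta$ but not on $\tau$.

**Lemma 4.** $\ \big|\int_XEf\big|\le C\tau^{-3/4}\|f\|_{1,4/3}$.

*Proof.* Let $\rho=1+\tau|w|^2$. Since $\partial E=\tau wE$, we have $E=(E+\bar w\,\partial E)/\rho$. Also $|\partial(\bar w/\rho)|\le1/\rho$. Integrating by parts gives
$$\Big|\int_XEf\Big|\le2\|1/\rho\|_{4/3}\|f\|_4+\|w/\rho\|_4\|\partial f\|_{4/3}+\frac C\tau\int_\Gamma|f|\,ds .$$
Up to a constant, $\|1/\rho\|_{4/3}$ and $\|w/\rho\|_4$ are bounded by the same norms over the whole $w$-plane. By scaling, these are finite multiples of $\tau^{-3/4}$. The Sobolev and trace inequalities finish the proof. ∎

Since $\|fg\|_{1,4/3}\le C\|f\|_{1,4}\|g\|_{1,4/3}$, Lemmas 3 and 4 give
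$$|\langle T'(Ef),g\rangle|=|\langle Ef,T'g\rangle|\le C\tau^{-3/4}\|f\|_{1,4}\|g\|_{4/3}.$$
By duality,
$$\|T'(Ef)\|_4\le C\tau^{-3/4}\|f\|_{1,4}.\tag{3}$$

Define
$$H_\tau=\big(e^{\tau\Phi}\,T\,e^{-\tau\Phi}\big)\big(e^{\tau\bar\Phi}\,T'\,e^{-\tau\bar\Phi}\big):L^4\to W^{2,4}.$$
The two factors invert $\bar\partial$ and $\partial$ in the sense of Lemma 3. Hence
$$\partial\bar\partial H_\tau=I,\qquad H_\tau\partial\bar\partial\phi=\phi\quad\text{if }\phi\in W^{2,4}\text{ and }\phi=\partial_\nu\phi=0\text{ on }\Gamma.\tag{4}$$

**Lemma 5.** *Let $\tau$ be large and $b\in\mathcal O(R)$. The equation*
$$v-H_\tau(qv)=e^{\tau\Phi}b\tag{5}$$
*has a unique solution $v=e^{\tau\Phi}m$ in $W^{1,4}$. It solves (2), and*
$$\|m-b\|_{1,4}\le C\tau^{-3/4}\|b\|_{1,4},\qquad\|m-b\|_{2,4}\le C\tau^{1/4}\|b\|_{1,4}.$$

*Proof.* Equation (5) reads $m-Sm=b$, where $Sm=T\big(\bar E\,T'(Eqm)\big)$. By (3), $S$ has norm $O(\tau^{-3/4})$ on $W^{1,4}$. This gives existence, uniqueness and the first estimate. The second follows from
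$$\|Sm\|_{2,4}\le C\tau\|T'(Eqm)\|_4+C\|T'(Eqm)\|_{1,4}\le C\tau^{1/4}\|m\|_{1,4}.$$
Applying $\partial\bar\partial$ to (5) gives (2). ∎

## 4. Proof of Theorem 2

Let $f\in\mathcal D$ be real, and let $u=u_f\in W^{2,4}\subset C^1(X)$. The constants $C$ in this section do not depend on $f$.

**Step 1: $\kappa f$ is the complex gradient, up to a bounded factor.** On $\Gamma$,
$$\kappa f=(\partial_su+i\sigma\,\partial_\nu u)\,ds,\qquad2\,\partial u\,dz=(\partial_su+i\,\partial_\nu u)\,ds .$$
These forms have the same zeros. If they have none, their quotient has positive real part and modulus between $1$ and $\sigma$. Its principal logarithm $r$ therefore satisfies
$$\kappa f=2e^{r}\,\partial u\,dz,\qquad|r|\le C.\tag{6}$$

**Step 2: the gradient is holomorphic, up to a bounded factor.** This is the Bers–Vekua similarity principle [Ve]. The equation $\Delta u=-\nabla\log\sigma\cdot\nabla u$ for the real function $u$ gives $\bar\partial(\partial u)=\mu\,\partial u$ with $|\mu|\le C$. Put $\eta=T\mu\in W^{1,4}$. Then $\bar\partial(e^{-\eta}\partial u)=0$, so
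$$\partial u=e^{\eta}h,\qquad h\in A,\qquad|\eta|\le C.\tag{7}$$

By Gauss–Bonnet for the flat metric, $dz|_\Gamma$ has winding number $\chi(X)$. If $\kappa f$ vanishes nowhere, (6), (7) and the argument principle give
$$\operatorname{wind}\kappa f=\chi(X)+\#\{\text{zeros of }h\text{, with multiplicity}\}.$$
(Such counts of critical points are classical; see [AM].) Thus $\operatorname{wind}\kappa f\ge\chi(X)$, with equality exactly when $u$ has no critical point in $X$.

**Step 3: there are many solutions without critical points.** Choose $\zeta\notin z(X)$, so that $w$ has no zeros in $X$. Given $a\in\mathcal O(R)$ and $t\in[0,1]$, let $e^{\tau\Phi}m_t$ be the solution in Lemma 5 with $b=e^{ta}$. Then
$$u_t=\operatorname{Re}\big(e^{\tau\Phi}m_t/\gamma\big)$$
is a $C^1$ path in $W^{2,4}$ of real solutions of the conductivity equation, and
$$2\,\partial u_t=e^{\tau\Phi}\Big(\tau w\,m_t/\gamma+\partial(m_t/\gamma)+\bar E\,\partial(\bar m_t/\gamma)\Big).$$
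Lemma 5 gives $m_t=e^{ta}+O(\tau^{-3/4})$ and $\nabla m_t=O(\tau^{1/4})$, uniformly on $[0,1]\times X$. For $\tau$ large, depending on $a$, we get
$$\partial u_t=\frac{\tau w}{2\gamma}\,e^{\tau\Phi+ta}\,(1+\varepsilon_t),\qquad|\varepsilon_t|\le\tfrac12.\tag{8}$$
So $u_t$ has no critical points. With Step 2, this proves (a) and shows that
$$\mathcal U=\{f:\ u_f\text{ has no critical point in }X\}.$$

**Step 4: take logarithms.** Let $(f_t)$ be any path in $\mathcal U$, with solutions $u_t$ and increment $\ell$. Since $\partial u_t$ never vanishes, we may define
$$g=\int_0^1\frac{\partial\dot u_t}{\partial u_t}\,dt\in C(X).$$
This is a single-valued logarithm of $\partial u_1/\partial u_0$ on all of $X$. By (7), $g-\eta_1+\eta_0$ is a continuous logarithm of $h_1/h_0$, so it belongs to $A$. By (6), $\ell=g|_\Gamma+r_1-r_0$. Hence every $\ell\in\mathcal L$ is within $4C$ of $A$.

Conversely, the path (8) has $|g-a|\le2$, and so $|\ell-a|\le2C+2$. This bound does not depend on $a$, and $\mathcal O(R)$ is dense in $A$. The Hausdorff distance is therefore finite.

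Since $A$ is a closed linear space, its Hausdorff distance from $\mathcal L/n$ is $O(1/n)$. This gives (1). ∎

**Remark (a least-squares form of (1)).** Fix any length measure on $\Gamma$, and let $P$ be the orthogonal projection of $L^2(\Gamma)$ onto the closure of $A$. Given $g\in L^2(\Gamma)$, choose $\ell_n\in\mathcal L$ minimizing $\|ng-\ell_n\|_{L^2}$ to within $1$. Then
$$Pg=\lim_{n\to\infty}\ell_n/n .$$
Indeed, by (b) there are $a_n\in A$ with $\|a_n-\ell_n/n\|=O(1/n)$ and $\|g-a_n\|\le\|g-Pg\|+O(1/n)$. Pythagoras' theorem gives $\|a_n-Pg\|^2=O(1/n)$.

We then have $A=\{g\in C(\Gamma):Pg=g\}$, because $L^2$ convergence on $\Gamma$ implies locally uniform convergence of harmonic extensions. Since $\mathcal U$ is open among real data, the minimization may be restricted to polygonal paths with vertices in a fixed countable dense set.

## 5. Reconstruction of $Y$ and $F$

Following Belishev [Be], let $Y$ be the set of characters (nonzero homomorphisms) $\varphi:A\to\mathbb C$, with the topology of pointwise convergence. Define
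$$F:X\to Y,\qquad F(x)(h)=h(x).$$
Both $Y$ and $F|_\Gamma$ are known once $A\subset C(\Gamma)$ is known.

**Lemma 6.** *$F$ is a homeomorphism.*

*Proof.* The map is continuous and injective, and $X$ is compact, so we need only show that it is onto. Let $\varphi\in Y$ and $\zeta=\varphi(z)$, and let $x_1,\dots,x_n$ ($n\ge0$) be the points of $X$ where $z=\zeta$.

Suppose that $\varphi\ne F(x_j)$ for all $j$. Characters are continuous and $\mathcal O(R)$ is dense, so there are $h_j\in\mathcal O(R)$ with $h_j(x_j)=0$ and $\varphi(h_j)=1$. The zeros of $z-\zeta$ are simple, so $\prod h_j=(z-\zeta)h$ with $h\in A$. Applying $\varphi$ gives $1=0$, a contradiction. ∎

Next we select a global coordinate from the data.

**Lemma 7.** *Let $\tilde z\in A\cap C^3(\Gamma)$, and suppose that $d\tilde z|_\Gamma$ vanishes nowhere and has winding number $\chi(X)$. Then $\tilde z:X\to\mathbb C$ is a $C^3$ immersion.*

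*Proof.* We first show that if $h\in A\cap C^1(\Gamma)$, then $\partial h\in A$, with trace the tangential derivative $dh/dz$. Work in the coordinate $z$ near $x\in\Gamma$, with a cut-off $\psi$ equal to $1$ near $x$. By the Cauchy–Pompeiu formula, the integral
$$\frac1{2\pi i}\int_\Gamma\frac{\psi h\,dz}{z-\xi}$$
equals $h+k$ on the inner side of $\Gamma$ and $k$ on the outer side, for $\xi$ near $x$. Here $k$ is holomorphic near $x$.

The $\xi$-derivative of this integral is the Cauchy integral of the continuous density $d(\psi h)/dz$. By Plemelj's relation [Mu], the difference of its values at $y-\epsilon\nu$ and $y+\epsilon\nu$ tends to that density as $\epsilon\to0$, uniformly in $y\in\Gamma$. Since $k'$ is continuous, the claim follows.

Applying the claim three times gives $\tilde z\in C^3(X)$. On $\Gamma$, the function $\partial\tilde z=d\tilde z/dz$ has no zeros and winding number $0$. By the argument principle it has no zeros in $X$. ∎

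Such functions exist, since $z$ is one, and the hypotheses can be checked from the data. Choose one. The function $\varphi\mapsto\varphi(\tilde z)$ then provides local charts on $Y$. They make $Y$ a bordered Riemann surface with $C^3$ boundary, and they make $F$ a holomorphic $C^3$ diffeomorphism. Hence $F_*\hat\sigma$ is isotropic.

From now on we identify $X$ with $Y$ and write $z$ for $\tilde z$. Lemmas 3–5 still apply, because they use only that $z$ is a $C^3$ immersion of $X$, holomorphic inside. The objects $\nu$, $ds$, $G$ and $H_\tau$ are now known.

**Explicit formulas for the points.** As in [HS], one can use Cauchy integrals. For $\zeta\notin z(\Gamma)$ and $h\in A$,
$$\frac1{2\pi i}\int_\Gamma\frac{h^k\,dz}{z-\zeta}=\sum_{z(x_j)=\zeta}h(x_j)^k .$$
The case $k=0$ gives the number of points $x_j$, and Newton's identities give the values $h(x_j)$. Choose $h\in A\cap C^3(\Gamma)$ for which these values are distinct. Lagrange polynomials in $h$ give functions
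$$a_j\in A\cap C^3(X),\qquad a_j(x_k)=\delta_{jk}.\tag{9}$$
The point $x_j\in Y$ is the character $g\mapsto\frac1{2\pi i}\int_\Gamma\frac{a_jg\,dz}{z-\zeta}$. Such points are dense in $Y$.

## 6. Reconstruction of $\sigma$

### 6.1. Boundary values

We know the operator $Nf=\Lambda f/ds=\sigma\,\partial_\nu u_f$. Let $v_f$ be the solution of (2) with trace $f$. Then
$$N_qf:=\partial_\nu v_f=\gamma^{-1}N(f/\gamma)+\beta f,\qquad\beta=\partial_\nu\gamma/\gamma .$$
We find $\sigma|_\Gamma$ and $\beta$ with singular test functions, in the spirit of Alessandrini [Al].

Fix $x\in\Gamma$ and a cut-off $\psi$ of small support, equal to $1$ near $x$. Regard $\nu(x)$ as a complex number, and for small $\delta>0$ put
$$h_\delta=\frac{\psi}{z-z(x)-\delta\nu(x)} .$$
On $X\cap\operatorname{supp}\psi$ the denominator has modulus at least $c(\delta+|z-z(x)|)$. Hence
$$\|\Delta h_\delta\|_4=O(1),\qquad\|h_\delta\|_4=O(\delta^{-1/2}),\qquad\|\nabla h_\delta\|_4=O(\delta^{-3/2}).$$
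The $W^{2,4}$ estimates for the two Dirichlet problems give
$$\|u_{h_\delta}-h_\delta\|_{C^1}=O(\delta^{-3/2}),\qquad\|v_{h_\delta}-h_\delta\|_{C^1}=O(\delta^{-1/2}).$$
Since $|\partial_\nu h_\delta(x)|=\delta^{-2}$ and $|h_\delta(x)|=\delta^{-1}$, we obtain in turn
$$\sigma(x)=\lim_{\delta\to0}\frac{Nh_\delta}{\partial_\nu h_\delta}(x),\qquad\beta(x)=\lim_{\delta\to0}\frac{\partial_\nu h_\delta-\gamma^{-1}N(h_\delta/\gamma)}{h_\delta}(x).\tag{10}$$
So $N_q$ is known.

### 6.2. Traces of the exponential solutions

We use a boundary equation of the kind introduced by Novikov [No] and Nachman [Na]; see [NS] for quadratic phases in the plane. For $f\in\mathcal D$, take any $\phi\in W^{2,4}$ with $\phi=f$ and $\partial_\nu\phi=N_qf$ on $\Gamma$, and set
$$K_\tau f=(\phi-H_\tau\partial\bar\partial\phi)|_\Gamma .$$
By (4), the result does not depend on the choice of $\phi$, so $K_\tau$ is known. The choice $\phi=v_f$ shows that $K_\tau f$ is the trace of the harmonic function $v_f-H_\tau(qv_f)$. It also shows that $K_\tau-I$ is compact on $\mathcal D$.

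A harmonic function is determined by its trace. Hence the Fredholm equation
$$K_\tau f=e^{\tau\Phi}|_\Gamma\tag{11}$$
holds if and only if $v_f$ solves (5) with $b=1$. By Lemma 5, for large $\tau$ it has exactly one solution $f_\tau$, and
$$v_{f_\tau}=e^{\tau\Phi}m,\qquad\|m-1\|_{1,4}=O(\tau^{-3/4}).$$

### 6.3. The potential

Call $\zeta$ *good* if $\zeta\notin z(\Gamma)$ and $\operatorname{Im}\big((z-\zeta)\,\partial_sz\big)\neq0$ almost everywhere on $\Gamma$. At a given point of $\Gamma$, this expression vanishes only for $\zeta$ on a line. By Fubini's theorem, almost every $\zeta$ is good.

**Lemma 8.** *Let $x\in X$ be such that $\zeta=z(x)$ is good. As in (9), let $a\in A\cap C^3(X)$ equal $1$ at $x$ and $0$ at the other zeros of $w=z-\zeta$. Put $p_\tau=\bar a\,e^{-\tau\bar\Phi}$. Then*
$$q(x)=\lim_{\tau\to\infty}\frac\tau{4\pi}\int_\Gamma\big(p_\tau\,N_qf_\tau-f_\tau\,\partial_\nu p_\tau\big)\,ds.\tag{12}$$

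*Proof.* The function $p_\tau$ is harmonic. By Green's formula, and Lemma 4 applied to $q\bar a(m-1)$, the integral equals
$$4\int_XEq\bar a\,m=4\int_XEq\bar a+O(\tau^{-3/2}).$$
It remains to show that $\tau\int_XEq\bar a\to\pi q(x)$.

Write $w=w_1+iw_2$, so that $E=e^{2i\tau w_1w_2}$. Let $\psi$ be a smooth bump supported near $x$, of the form $\psi_0(w_1)\psi_0(w_2)$ with $\psi_0(0)=1$. With $\check\psi_0(t)=\int e^{ity}\psi_0(y)\,dy$, Fourier inversion gives
$$\tau\int_XE\psi=\frac12\int_{\mathbb R}\psi_0\Big(\frac t{2\tau}\Big)\check\psi_0(t)\,dt\longrightarrow\pi .$$

The $C^1$ function $q\bar a-q(x)\psi$ vanishes at every zero of $w$. It therefore equals $wk$, where $k$ is bounded and $|\nabla k|\le C/|w|\in L^1$. Thus
$$\tau\int_XEwk=\int_Xk\,\partial E=\frac12\int_\Gamma Ek\bar\nu\,ds-\int_XE\,\partial k .$$
The phase $\operatorname{Im}w^2$ has a critical set of measure zero on $X$. The same holds on $\Gamma$, because $\zeta$ is good. Both terms therefore tend to $0$ by the Riemann–Lebesgue argument: approximate the amplitude in $L^1$ by $C^1$ functions supported away from the critical set, and integrate by parts. ∎

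Formula (12) gives $q$ almost everywhere, hence everywhere by continuity. Finally, $\gamma$ is the unique solution of (2) with the boundary values $\sqrt\sigma$ found in (10), and $\sigma=\gamma^2$.

## 7. Conclusion of the proof of Theorem 1

The procedure is as follows.

1. Obtain $\chi(X)$ and $A$ from the forms $df+i\Lambda f$, by Theorem 2.
2. Let $Y$ be the space of characters of $A$, with the coordinate of Lemma 7, and let $F$ be evaluation.
3. Compute (10), solve (11), obtain $q$ from (12), and solve (2) for $\sqrt\sigma$.

Sections 4–6 show that this produces the three objects in Theorem 1.

For the last assertion, $\Psi_*\sigma=\tilde F_*\hat\sigma=\tilde\sigma$ as conductivities. Taking determinants gives $\tilde\sigma\circ\Psi=\sigma$ as functions. Hence $\Psi^*$ commutes with the Hodge stars, which is the Cauchy–Riemann equation. So $\Psi$ is a biholomorphism.

If moreover $\tilde Y=Y$ and $\tilde F=F$ on $\Gamma$, the maximum principle gives $h\circ\Psi=h$ for all $h\in A$. Thus $\tilde F=F$, and $F$ is specified by its boundary values. ∎

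The uniqueness corollary of [HS] follows, with no assumption on the topology. If $(X_1,\hat\sigma_1)$ and $(X_2,\hat\sigma_2)$ have the same data, the procedure gives the same $(Y,\sigma)$ and $F_1|_\Gamma=F_2|_\Gamma$. Then $F_2^{-1}\circ F_1$ is a $C^3$ diffeomorphism that fixes $\Gamma$ pointwise and takes $\hat\sigma_1$ to $\hat\sigma_2$.
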